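# Finiteness and Rigidity of Landau–Ginzburg Models of Large Central Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether tame Landau–Ginzburg models with a given number $N$ of vacua have only finitely many Stokes matrices up to the braid group action. The central charge $\hat c$ of an irreducible model is at most $N-1$. We prove finiteness, for every $N$, in the range $\hat c>N-2$. In this range we also show that only finitely many configurations of critical values occur up to affine transformations. In particular, in each rank there are only finitely many Gauss–Manin systems of such models whose monodromy at infinity is a single Jordan block. Combining this with Arakelov's inequality, we obtain finiteness for all irreducible models with at most four vacua. The general case is stated as a conjecture and is not proved here.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Hodge metrics for large central charge. 4. Boundedness of critical values. 5. Rigidity. 6. Small central charge. 7. Conjecture and discussion.

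## 1 Introduction

The Lefschetz thimbles of a tame Morse function on an affine manifold define an integral unitriangular matrix, called the *Stokes matrix*. Cecotti and Vafa [1] proposed to classify massive supersymmetric theories by these matrices, and did so for at most three vacua (critical points). The first question raised by their programme is whether the list is finite for each number $N$ of vacua. For the mirror of a Fano manifold, the Stokes matrix is expected to be the Gram matrix of a full exceptional collection, so this question is a mirror counterpart of the boundedness of Fano manifolds. No bound is imposed on the dimension or the degree of the model, and the critical values may lie anywhere in their non-compact configuration space. In this paper, we answer the question when the central charge is large, by showing that the critical values then cannot degenerate.

### 1.1 Stokes matrices and the central charge

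By a *Landau–Ginzburg (LG) model with $N$ vacua* we mean an M-tame regular function $f\colon U\to\mathbb C$ (see [14]) on a smooth connected affine variety which has exactly $N$ critical points, all non-degenerate, with distinct critical values $u_1,\dots,u_N$. A distinguished system of paths determines a Stokes matrix $S=(s_{ij})$. This is the matrix of the Seifert form in a basis of thimbles, normalized to be upper triangular with ones on the diagonal. It is well defined up to the action of $\mathrm{Br}_N\ltimes\{\pm1\}^N$, and we call its orbit the *Stokes class*. The model is *irreducible* if the graph with an edge $ij$ for each $s_{ij}\ne0$, $i<j$, is connected.

Let $\alpha_1\le\dots\le\alpha_N$ be the spectrum at infinity of $f$, shifted so that it is symmetric about zero. The *central charge* is
$$\hat c=\alpha_N-\alpha_1 .$$
An irreducible model satisfies $\hat c\le N-1$ (Lemma 2.3). Equality holds for the mirror $x_1+\dots+x_n+1/(x_1\cdots x_n)$ of $\mathbb P^n$.

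### 1.2 Finiteness and rigidity

Our main result is the following. The variety $U$ and its dimension are arbitrary.

**Theorem 1.1** (Corollary 4.3 and Theorem 5.1). *Fix $N\ge3$. Among the irreducible LG models with $N$ vacua and $\hat c>N-2$, there occur*

1. *only finitely many Stokes classes;*
2. *only finitely many sets of critical values, up to affine transformations of $\mathbb C$.*

The mirror of a Fano $n$-fold with the Betti numbers of $\mathbb P^n$ should have $n+1$ critical points, and its monodromy at infinity should be a single Jordan block. This is the setting of Golyshev's equations of type $Dn$ [9].

**Corollary 1.2** (Corollary 5.3). *Fix $N\ge3$. The LG models with $N$ vacua whose monodromy at infinity is a single Jordan block give only finitely many Gauss–Manin systems, up to affine transformations of $\mathbb C$.*

For small central charge the relevant Hodge structures have weight one, and a classical boundedness argument applies. The two ranges together cover the case of four vacua.

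**Theorem 1.3** (Theorem 6.1 and Corollary 6.2). *For each $N$, the irreducible LG models with $N$ vacua and $\hat c\le2$ have finitely many Stokes classes. Hence the irreducible LG models with at most four vacua have finitely many Stokes classes.*

**Remark 1.4.**

1. We do not settle the finiteness question in the range $2<\hat c\le N-2$.
2. Theorem 1.1(2) can fail when $\hat c=N-2$. The function $x+x^{-1}+y+qy^{-1}$ has $N=4$, $\hat c=2$ and critical values $\pm2\pm2\sqrt q$.
3. Quasi-unipotence of $S^{-1}S^T$ does not imply finiteness. Already for $N=4$ there are infinitely many classes of integral matrices with this property [2].

### 1.3 Outline of the proof

We replace the local system of thimbles by a twist which underlies a complex variation of Hodge structure with all Hodge numbers equal to one. A degree count shows that its Kodaira–Spencer maps have no zeros. One of them then defines a metric which dominates a hyperbolic cone metric. If some critical values form a cluster, this metric is large near the outer end of the long annulus surrounding the cluster. On the other hand, integrality makes the monodromy of the annulus quasi-unipotent. We show that the variation then follows the $\mathrm{SL}_2$-orbit of the cluster along the whole annulus, so that the metric is small near the outer end. This contradiction rules out clusters.

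### 1.4 Related works

For *fixed* critical values, finiteness follows from Deligne's theorem [3], whose trace estimate we use throughout. Uniformity in the critical values is an instance of a question of Deligne and Simpson. Engel–Tayou [5] proved such uniformity for $\mathbb Q$-anisotropic monodromy groups. That hypothesis excludes non-trivial unipotent elements, so it fails in Corollary 1.2. Our treatment of the range $\hat c\le2$ is Faltings's argument [6], carried out over a varying base curve.

Fan–Whang [7] obtained Diophantine finiteness results for $4\times4$ Stokes matrices. Degree counts like the one in Section 3.1 appear in Green–Griffiths–Kerr [11]. For variations of type $(1,1,1,1)$, Filip [8] showed that a non-vanishing middle Kodaira–Spencer map has strong consequences for the monodromy. We use a condition of the same kind in arbitrary rank. Proposition 4.1 is a Hodge-theoretic analogue of Kronheimer's description [13] of solutions of Nahm's equations by nilpotent orbits, and we prove it directly.

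## 2 Preliminaries

In this section, we fix notation and state the results on tame functions and on variations of Hodge structure that we need.

### 2.1 Twisted Picard–Lefschetz representations

Adding the square of a new variable to $f$ changes neither the critical values, the Stokes class nor the numbers $\alpha_i$. We therefore assume that $\dim U$ is even. Put $C=\mathbb C\setminus\{u_1,\dots,u_N\}$, and let $\gamma_1,\dots,\gamma_N$ be the generators of $\pi_1(C)$ given by a distinguished system of paths. For $\zeta\in\mathbb C^\times$, set $B=S-\zeta S^T$. We define a local system $\mathbb V_\zeta$ on $C$ by letting $\gamma_i$ act on $\mathbb C^N=\bigoplus_i\mathbb Ce_i$ as
$$T_i(x)=x-(Bx)_i\,e_i .$$
Then $T_ie_i=\zeta e_i$, and
$$T_1\cdots T_N=\zeta S^{-1}S^T,\qquad \operatorname{tr}(T_iT_j)=N-2+2\zeta-\zeta s_{ij}^2\quad(i<j).\tag{2.1}$$
The local system of thimbles of $f$ is $\mathbb V_1$. For an $\ell$-th root of unity $\zeta\ne1$, the local system $\mathbb V_\zeta$ is a $\mu_\ell$-eigenspace in the local system of thimbles of $f+v^\ell$ on $U\times\mathbb C$; see Givental [10].

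We call $\kappa=j/\ell$ *admissible* if $\ell>N+1$ is a prime not dividing $j$. Admissible numbers are dense in $\mathbb R$.

**Lemma 2.1.** *Let $\kappa$ be admissible and $\zeta=e^{\pm2\pi i\kappa}$. For $A\subset\{1,\dots,N\}$, the representation on $\mathbb C^N$ of the free group on $\{\gamma_i\}_{i\in A}$ is semisimple, and its isomorphism class depends only on the principal submatrix $S_A$. If the model is irreducible, then $\mathbb V_\zeta$ is irreducible.*

*Proof.* The degree of $\zeta$ over $\mathbb Q$ exceeds $N$, so $\det(S_A-\zeta S_A^T)\neq0$ for every $A$. Hence $\mathbb C^N$ is the direct sum of $V_A=\langle e_i:i\in A\rangle$ and the common fixed space of the $T_i$, $i\in A$. The space $V_A$ is the direct sum of the invariant subspaces $V_{A'}$, where $A'$ runs over the connected components of $A$. A non-zero invariant subspace of $V_{A'}$ is not fixed pointwise, so it contains some $e_i$. By connectedness it contains every $e_i$ with $i\in A'$. ∎

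### 2.2 Hodge structures of tame functions

The following facts come from Sabbah's Hodge theory of tame functions [15, 16], the Thom–Sebastiani formula [14] (see also [4]) and Steenbrink's theory of vanishing cohomology [18]. The signs $\pm$ depend on conventions and play no role below.

**Theorem 2.2.** *Let $f$ be an LG model with $N$ vacua and with $\dim U$ even.*

1. *The $\alpha_i$ are rational, $\alpha_i=-\alpha_{N+1-i}$, and the $e^{2\pi i\alpha_i}$ are the eigenvalues of $S^{-1}S^T$. A Jordan block of size $b$ of this matrix contributes spectral numbers of the form $\alpha,\alpha+1,\dots,\alpha+b-1$.*
2. *Let $\kappa$ be admissible and $\zeta=e^{\pm2\pi i\kappa}$. Then $\mathbb V_\zeta$ underlies a polarized complex variation of Hodge structure. Its Hodge bundles can be numbered consecutively so that the $p$-th has rank $\#\{i:\lfloor\alpha_i+\kappa\rfloor=p\}$. The semisimple part of the monodromy at infinity acts on the limit of the $p$-th bundle with the corresponding eigenvalues $e^{\pm2\pi i(\alpha_i+\kappa)}$.*
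3. *In the situation of (2), the $\zeta$-eigenline of $T_i$ in the limit Hodge structure at $u_i$ has a Hodge type independent of $i$.*
4. *The quotient $\mathbb Z^N/\ker(S-S^T)$ of the lattice in $\mathbb V_1$ underlies a polarized integral variation of Hodge structure of odd weight. If it has $h^{p,q}\neq0$ with $p-q=2j+1$, then some $\alpha_i$ lies in $(j,j+1]$.*

Part (3) expresses the fact that all singular points of $f+v^\ell$ are isomorphic.

**Lemma 2.3.** *An irreducible model has $\hat c\le N-1$, and for given $N$ only finitely many spectra of irreducible models occur. If $\hat c>N-2$, there is an admissible $\kappa$, depending only on the spectrum, for which $\mathbb V_\zeta$ has $N$ consecutive Hodge numbers equal to one.*

*Proof.* A gap among the Hodge numbers would give a flat subbundle by Griffiths transversality, contradicting Lemma 2.1. Thus the integers $\lfloor\alpha_i+\kappa\rfloor$ fill an interval, and $\lfloor\alpha_N+\kappa\rfloor-\lfloor\alpha_1+\kappa\rfloor\le N-1$. Choose $\kappa$ with $\alpha_1+\kappa$ slightly below an integer. This gives $\hat c\le N-1$, and it gives equality in the previous inequality when $\hat c>N-2$. Finally, the roots of unity $e^{2\pi i\alpha_i}$ have degree at most $N$, so the denominators of the $\alpha_i$ are bounded. ∎

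### 2.3 Variations of Hodge structure on curves

We recall some results of Griffiths–Schmid and Schmid; see [3, 17]. They apply to a complex variation by adding its conjugate.

**(V1) Schwarz lemma.** On a hyperbolic Riemann surface, the period map is Lipschitz for the hyperbolic metric, with a constant depending only on the Hodge numbers. The period domain is homogeneous, with compact stabilizer, under the unitary group $\mathsf G$ of the polarization $h$. It follows that the trace of the monodromy along a loop is bounded in terms of the length of the loop, and that the monodromy around a puncture has eigenvalues of modulus one. It also follows that period maps, normalized by elements of $\mathsf G$ at a base point, form a normal family.

Suppose now that there are $N$ consecutive Hodge numbers equal to one. Write the Hodge filtration as $F_1\subset\dots\subset F_N$ with $\operatorname{rank}F_k=k$, and put $E_k=F_k/F_{k-1}$. Let $\theta_k\colon E_k\to E_{k+1}\otimes\Omega^1$, $1\le k\le N-1$, be the Kodaira–Spencer maps. In a co-ordinate $t$, put $g_k=\|\theta_k(\partial_t)\|^2$ and $g_0=g_N=0$. Then $g_k|dt|^2$ is independent of the co-ordinate. We write $\partial\bar\partial$ for $\partial_t\partial_{\bar t}$.

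**(V2) Curvature.** If $\sigma_k$ is a local holomorphic generator of $\det F_k$, then
$$\partial\bar\partial\log|h(\sigma_k,\sigma_k)|=-g_k.\tag{2.2}$$
Away from the zeros of $\theta_k$ we have
$$\partial\bar\partial\log g_k=2g_k-g_{k-1}-g_{k+1}.\tag{2.3}$$

**(V3) Norm estimates.** Let $z$ be a co-ordinate centred at a point $x$, which may be a puncture with quasi-unipotent monodromy. In a sector, the norm of a non-zero flat section is bounded above and below by powers of $|\log|z||$. If $\theta_k\not\equiv0$, then
$$g_k|dt|^2\asymp|z|^{2c_k(x)}\,|\log|z||^{b}\,|dz|^2$$
for some $b$ and some $c_k(x)\ge-1$. If the local monodromy is finite, then $b=0$ and $c_k(x)>-1$. We have $e^{2\pi ic_k(x)}=(\lambda_{k+1}/\lambda_k)^{\pm1}$, where $\lambda_k$ is the eigenvalue of the semisimple part of the monodromy on the limit of $E_k$. On a punctured $\mathbb P^1$, with $d_k=\frac1\pi\int g_k\,dA$, integration of (2.3) gives
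$$\sum_{x\in\mathbb P^1}c_k(x)=-2-(2d_k-d_{k-1}-d_{k+1}).\tag{2.4}$$

**(V4) The $\mathrm{SL}_2$-orbit theorem.** At a puncture with quasi-unipotent monodromy, let $\mathcal N$ be the logarithm of the unipotent part. Use the co-ordinate $w=-\log z$, and put $y=\operatorname{Re}w$. Then $4y^2g_k$ converges uniformly to a constant $n_k\ge0$ as $y\to\infty$. The functions $n_k/(4y^2)$ are the $g_k$ of the associated $\mathrm{SL}_2$-orbit. Since $\mathcal N$ is strict for the limit Hodge filtration, the set $J=\{k:n_k>0\}$ has $\operatorname{rank}\mathcal N$ elements.

By (2.3), we have $2n_k-n_{k-1}-n_{k+1}=2$ for $k\in J$. Hence, if $\{a+1,\dots,b-1\}$ is a maximal interval in $J$, then
$$n_k=(k-a)(b-k)\qquad(a\le k\le b).\tag{2.5}$$

## 3 Hodge metrics for large central charge

In this section, we fix an irreducible model with $N\ge3$ and $\hat c>N-2$, and we consider the variation $\mathbb V=\mathbb V_\zeta$ from Lemma 2.3. Since $\mathbb V$ is irreducible, no $\theta_k$ vanishes identically. Thus $d_k>0$ for $1\le k\le N-1$.

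### 3.1 Local exponents

By Theorem 2.2(3), there is an index $p$ such that, for every $i$, the monodromy $T_i$ acts by $\zeta$ on the limit of $E_p$ and trivially on the other $E_k$. Let $s_k\in[0,1)$ be the fractional part of $-c_k(u_i)$. By (V3), it is independent of $i$, and it is non-zero exactly when $k\in\{p-1,p\}$.

**Proposition 3.1.** *The following statements hold.*

1. *We have $1<p<N$ and $s_{p-1}+s_p=1$.*
2. *The maps $\theta_k$ have no zeros on $C$, and $c_k(u_i)=-s_k$ for all $i$ and $k$.*
3. *The numbers $\varepsilon_k=c_k(\infty)+1\ge0$ satisfy $\sum_k\varepsilon_k<1$.*
4. *There is an index $k_0\in\{p-1,p\}$ with $s_{k_0}>\frac12$ and $s_{k_0}>\varepsilon_{k_0}$.*

*Proof.* We first define $\varepsilon_k$ by
$$\sum_xc_k(x)=-1-Ns_k+\varepsilon_k .$$
By (V3), $\varepsilon_k$ is the sum of $c_k(\infty)+1\ge0$ and a non-negative integer. That integer vanishes exactly when (2) holds for $k$. Equation (2.4) reads
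$$2d_k-d_{k-1}-d_{k+1}=Ns_k-1-\varepsilon_k .$$
Multiply by $k$ (respectively by $N-k$) and sum over $k$. The left-hand side becomes $Nd_{N-1}>0$ (respectively $Nd_1>0$). Therefore
$$\sum_kks_k>\frac{N-1}2+\frac1N\sum_kk\varepsilon_k,\qquad \sum_k(N-k)s_k>\frac{N-1}2+\frac1N\sum_k(N-k)\varepsilon_k.\tag{3.1}$$
If $p=1$, the first inequality gives $s_1>1$, which is impossible. The second inequality excludes $p=N$ in the same way. The numbers $s_{p-1}$ and $s_p$ are then non-zero and opposite modulo $\mathbb Z$, which proves (1). Adding the two inequalities gives $\sum_k\varepsilon_k<1$. This proves (2) and (3).

As $\ell$ is odd, one of $s_{p-1},s_p$ exceeds $\frac12$. Let $k_0$ be its index, and write $s=s_{k_0}$. By Theorem 2.2(2), we have $\varepsilon_k\equiv\pm(\alpha_{k+1}-\alpha_k)$ modulo $\mathbb Z$, with a sign independent of $k$. The symmetry of the spectrum therefore gives $\varepsilon_k=\varepsilon_{N-k}$. If $2k_0\ne N$, it follows from (3) that $\varepsilon_{k_0}<\frac12<s$. If $2k_0=N$, one of the two left-hand sides in (3.1) equals $\frac N2-(1-s)$. That inequality gives $\varepsilon_{k_0}<2s-1<s$. ∎

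### 3.2 A lower bound

Choose numbers $\varepsilon',s'$ with $\varepsilon_{k_0}<\varepsilon'<s'<s_{k_0}$. There is a hyperbolic triangle with angles $0$, $\pi(1-s')$ and $\pi\varepsilon'$. Its double gives, after scaling, a metric $\lambda(t)|dt|^2$ on $\mathbb C\setminus\{0,1\}$ with $\partial\bar\partial\log\lambda=2\lambda$ and
$$\lambda\asymp\frac1{|t|^2\log^2|t|}\ \text{ at }0,\qquad\lambda\asymp|t-1|^{-2s'}\ \text{ at }1,\qquad\lambda\asymp|t|^{-2-2\varepsilon'}\ \text{ at }\infty;\tag{3.2}$$
see [12]. For $a\ne b$, put
$$\lambda_{a,b}(t)=|b-a|^{-2}\,\lambda\Big(\frac{t-a}{b-a}\Big).$$
This function satisfies the same differential equation.

**Proposition 3.2.** *For any three distinct critical values $a,a',b$, we have $g_{k_0}\ge\sqrt{\lambda_{a,b}\lambda_{a',b}}$ on $C$.*

*Proof.* Write $g=g_{k_0}$ and $\mu=\sqrt{\lambda_{a,b}\lambda_{a',b}}$. Then
$$\partial\bar\partial\log\mu=\lambda_{a,b}+\lambda_{a',b}\ge2\mu .$$
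By Proposition 3.1(2) and (2.3), the function $g$ is positive on $C$ and satisfies $\partial\bar\partial\log g\le2g$.

The ratio $\mu/g$ tends to zero at every puncture. At $a$ and $a'$ this holds because $2s_{k_0}>1$, at $b$ because $s_{k_0}>s'$, and at $\infty$ because $\varepsilon'>\varepsilon_{k_0}$. At the other critical values, $\mu$ is bounded and $g$ tends to infinity. Thus $\log(\mu/g)$ attains its maximum on $C$. At a maximum point we have $0\ge\partial\bar\partial\log(\mu/g)\ge2(\mu-g)$, so the maximum is at most zero. ∎

## 4 Boundedness of critical values

In this section, we show that the ratio
$$\Lambda(u)=\frac{\max_{i\ne j}|u_i-u_j|}{\min_{i\ne j}|u_i-u_j|}$$
is bounded when $\hat c>N-2$, and we deduce the finiteness of Stokes classes.

### 4.1 Variations on long annuli

On an annulus centred at the origin, we use the co-ordinate $w=\log t$ and put $y=\operatorname{Re}w$. We write $G_k=|t|^2g_k$ for the $k$-th metric in this co-ordinate.

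**Proposition 4.1.** *Let $\mathbb V^\nu$ be polarized complex variations with $N$ consecutive Hodge numbers equal to one on the annuli $\{y_0<y<R_\nu\}$, where $R_\nu\to\infty$. Suppose that their period maps and monodromies converge, locally uniformly, to those of a variation $\mathbb V^\infty$ on $\{y>y_0\}$. Suppose also that the monodromy of $\mathbb V^\infty$ is quasi-unipotent and is conjugate in $\mathrm{GL}_N(\mathbb C)$ to that of every $\mathbb V^\nu$. Let $n_k$ be the constants attached to $\mathbb V^\infty$ by (V4). Then, along a subsequence,*
$$4y^2G^\nu_k\longrightarrow n_k\qquad\text{at the point }w=y=\xi R_\nu$$
*for every $k$ and every fixed $\xi\in(0,1)$.*

*Proof.* Choose $e\ge1$ such that the $e$-th power of the monodromy is unipotent. Let $r$ be the rank of its logarithm, and put $J=\{k:n_k>0\}$. By (V4), $|J|=r$. The proof has four steps.

*(1) Choice of a scale.* Fix $y_1>y_0$ such that $|4y^2G_k^\infty-n_k|<\frac14$ for all $k$ and all $y\ge y_1$. For large $\nu$, let $Y_\nu$ be the largest number $Y\le R_\nu/2$ such that
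$$|4y^2G_k^\nu-n_k|\le\tfrac12\qquad\text{for all $k$ on }\{y_1\le y\le Y\}.\tag{4.1}$$
Locally uniform convergence gives $Y_\nu\to\infty$. After passing to a subsequence, one of the following holds for all $\nu$.

* (a) $Y_\nu<R_\nu/2$. Then equality holds in (4.1) for some $k$ at some point $Y_\nu+ix_\nu$.
* (b) $Y_\nu=R_\nu/2$. In this case we put $x_\nu=0$.

We may also assume that $R_\nu/Y_\nu\to L\in[2,\infty]$.

*(2) The rescaled limit is the orbit of a nilpotent matrix.* Let $\Phi_\nu$ be the period map on the universal cover, written in the co-ordinate $w'=(w-ix_\nu)/Y_\nu$. We compose it with an element of $\mathsf G$ so that $\Phi_\nu(1)$ is a fixed base point. By (V1), a subsequence converges to a horizontal holomorphic map $\Phi$ on the strip $0<\operatorname{Re}w'<L$.

There are nilpotent elements $M_\nu\in\operatorname{Lie}\mathsf G$ of rank $r$ such that
$$\Phi_\nu(w'+ix)=\exp(xM_\nu)\,\Phi_\nu(w')\qquad\text{for }x\in\frac{2\pi e}{Y_\nu}\mathbb Z .$$
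Take such an $x$ in $[\frac12,1]$. By (V1), the element $\exp(xM_\nu)$ moves the base point by a bounded distance, so it lies in a fixed compact set. The logarithm is a polynomial map on unipotent matrices, so $M_\nu$ is bounded. We may assume that $M_\nu\to M$. Then $M$ is nilpotent of rank at most $r$, and $\Phi(w'+ix)=\exp(xM)\Phi(w')$ for all real $x$. Since $\Phi$ is holomorphic, there is a complete flag $F_\bullet$ with
$$\Phi(w')=\exp(-iw'M)F_\bullet .$$
Horizontality says that $MF_k\subset F_{k+1}$.

From now on we write $y=\operatorname{Re}w'$, and we let $G_k$ denote the metrics of $\Phi$ in the co-ordinate $w'$. The quantity $y^2G_k$ is invariant under rescaling. Hence (4.1) gives
$$|4y^2G_k-n_k|\le\tfrac12\qquad(0<y\le1).\tag{4.2}$$

*(3) The rescaled limit satisfies $4y^2G_k=n_k$.* Let $J'=\{k:MF_k\not\subset F_k\}$. This is also the set of $k$ with $G_k\not\equiv0$. By (2.5) and (4.2), we have $J\subset J'$. In a basis adapted to $F_\bullet$, the columns of $M$ indexed by $J'$ have their last non-zero entries in different rows. Thus $|J'|\le\operatorname{rank}M\le r=|J|$, and so $J'=J$. In particular, $G_k=0$ and $n_k=0$ for $k\notin J$.

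Let $k$ lie in a maximal interval $\{a+1,\dots,b-1\}$ of $J$, and let $\sigma$ generate $\det F_k$. The subspaces $F_a$ and $F_b$ are $M$-invariant. Hence $\exp(zM)\sigma$ lies in $\det F_a\otimes\bigwedge^{k-a}(F_b/F_a)$. By putting $M$ in strictly triangular form on $F_b/F_a$, we see that it is a polynomial in $z$ of degree at most $(k-a)(b-k)$. By (2.5), this number is $n_k$. As $iM$ is self-adjoint for $h$, the function
$$\tau(y)=h\big(e^{-iyM}\sigma,e^{-iyM}\sigma\big)=h\big(e^{-2iyM}\sigma,\sigma\big)$$
is a non-zero polynomial of degree at most $n_k$.

By (2.2), we have $4G_k=-(\log|\tau|)''$. Therefore, as $y\to0$, the function $4y^2G_k$ tends to the order of vanishing of $\tau$ at $y=0$. By (4.2), this order equals $n_k$. Thus $\tau$ is a constant multiple of $y^{n_k}$, and $4y^2G_k=n_k$ on the whole strip $0<y<L$.

*(4) Conclusion.* In case (a), we would have $|4G_k-n_k|=\frac12$ at $w'=1$ for some $k$, contradicting Step (3). So case (b) holds and $L=2$. The proposition follows by evaluating at $w'=2\xi$. ∎

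### 4.2 Non-existence of clusters

**Theorem 4.2.** *For each $N\ge3$ there is a constant $\Lambda_N$ such that every irreducible LG model with $N$ vacua and $\hat c>N-2$ satisfies $\Lambda(u)\le\Lambda_N$.*

*Proof.* Suppose that there is a sequence of such models with $\Lambda(u^\nu)\to\infty$. We pass to subsequences without further mention. By Lemma 2.3, we may assume that the spectrum and $\kappa$ are constant. We may assume the same of $p$, $k_0$, the $s_k$ and the $\varepsilon_k$, and hence of the function $\lambda$ in Section 3.2. Let $\mathbb V^\nu$ be the corresponding variations.

Normalize the configuration so that a closest pair of critical values is $\{0,1\}$. There is then a set $A$ of indices such that the $u_i^\nu$ with $i\in A$ converge to distinct points $u_i^\infty$, while the others tend to infinity. Since $\Lambda(u^\nu)\to\infty$, the complement of $A$ is non-empty. Let $b_\nu$ be a critical value of smallest modulus among those indexed by the complement, and put $R_\nu=\log|b_\nu|$.

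Fix a disc $\{|t|<e^{y_0}\}$ containing the points $u_i^\infty$. Choose distinguished systems in which the paths to the points of $A$ are consecutive, lie in this disc and converge. The loops $\gamma_i\gamma_j$ with $i,j\in A$ have bounded hyperbolic length. By (V1) and (2.1), the integral matrices $S^\nu_A$ are bounded, and so we may assume that they are all equal to one matrix $S_A$. By Lemma 2.1, the restrictions of the $\mathbb V^\nu$ to $\{|t|<e^{R_\nu}\}$ then have isomorphic semisimple monodromy representations.

By (V1), the $\mathbb V^\nu$ converge to a polarized variation $\mathbb V^\infty$ on $\mathbb C\setminus\{u_i^\infty:i\in A\}$. The conjugacy class of a semisimple representation is closed, so $\mathbb V^\infty$ has the same monodromy representation up to isomorphism. By (2.1), the eigenvalues of its monodromy at infinity are $1$ and the eigenvalues of $\zeta S_A^{-1}S_A^T$. They have modulus one by (V1). Since $S_A^{-1}S_A^T$ is integral, they are roots of unity by Kronecker's theorem.

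Proposition 4.1 therefore applies on the annuli $y_0<\log|t|<R_\nu$. At the point $t=e^{\xi R_\nu}$, with $0<\xi<1$, it gives
$$R_\nu^2\,|t|^2g^\nu_{k_0}(t)\longrightarrow\frac{n_{k_0}}{4\xi^2}.$$
On the other hand, apply Proposition 3.2 with $(a,a',b)=(0,1,b_\nu)$. By the first estimate in (3.2), there is a constant $c>0$, independent of $\xi$, such that
$$\liminf_{\nu\to\infty}R_\nu^2\,|t|^2g^\nu_{k_0}(t)\ge\frac c{(1-\xi)^2}.$$
These two statements are incompatible when $\xi$ is close to $1$. ∎

**Corollary 4.3.** *The irreducible LG models with $N\ge3$ vacua and $\hat c>N-2$ have finitely many Stokes classes.*

*Proof.* By Theorem 4.2, the configurations normalized by $u_1=0$, $u_2=1$ lie in a compact subset of the configuration space. We can therefore choose distinguished systems of paths for which all the loops $\gamma_i\gamma_j$ have hyperbolic length bounded in terms of $N$. By Lemma 2.3, (V1) and (2.1), the integers $s_{ij}$ are then bounded in terms of $N$. ∎

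## 5 Rigidity

In this section, we improve Theorem 4.2 to a finiteness statement. We describe $\mathbb V$ by a Fuchsian operator and study its isomonodromic deformations.

**Theorem 5.1.** *Up to affine transformations, only finitely many sets of critical values occur for irreducible LG models with $N\ge3$ vacua and $\hat c>N-2$.*

### 5.1 The Picard–Fuchs operator

We use the notation of Section 3. Since $p>1$, the line bundle $F_1$ extends over each $u_i$ in such a way that the norm of a local generator is bounded above and below. Let $\omega$ be a generator of $F_1$ over $\mathbb C$ with moderate growth at infinity. By Proposition 3.1(2), the sections $\omega,\nabla_t\omega,\dots,\nabla_t^{N-1}\omega$ form a frame over $C$. Hence the periods of $\omega$ are the solutions of a monic Fuchsian operator $\mathcal L$ of order $N$, which has no singularities other than $u_1,\dots,u_N,\infty$.

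**Lemma 5.2.** *The exponents of $\mathcal L$ at each $u_i$ are $0,1,\dots,N-2$ and the non-integer $\beta=p-1-s_{p-1}$. The exponents at infinity are real, and any two of them differ by less than one.*

*Proof.* At $u_i$, the variation extends holomorphically after a finite base change. By the local Plücker formulae, the exponents are the partial sums $\sum_{j<k}(1-s_j)$ for $1\le k\le N$. This gives the first statement.

At infinity, put $z=1/t$, and let $\|\omega\|$ have order $|z|^a$ up to logarithmic factors. The image of $(z\nabla_z)^{k-1}\omega$ in $E_k$ then has order
$$a_k=a+\varepsilon_1+\dots+\varepsilon_{k-1}\in[a,a+1).$$
By the norm estimates, the exponents are at least $a$ and agree with the $a_k$ modulo $\mathbb Z$. Their sum is the order of the Wronskian with respect to $z\partial_z$, which is $\sum_ka_k$. So the exponents are the $a_k$. ∎

### 5.2 Proof of Theorem 5.1

Suppose that there is a sequence of models with distinct configurations $u^\nu$, normalized by $u_1^\nu=0$ and $u_2^\nu=1$. By Theorem 4.2, we may assume that $u^\nu$ converges to a configuration $u^\infty$ of distinct points. As in Section 4.2, we may assume that $\kappa$, the exponents in Lemma 5.2 and the Stokes matrix for converging paths are constant. We may also assume that the variations converge to a variation with the same irreducible monodromy.

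*(1) The operators converge.* The function $\log\|\omega_\nu\|^2$ is locally bounded on $\mathbb C$ and has at most logarithmic growth. By (2.2) and Liouville's theorem,
$$\partial_t\log\|\omega_\nu\|^2=-\frac1\pi\int\frac{g_1^\nu(v)}{t-v}\,dA(v).$$
By (V1), the total mass of $g_1^\nu$ is bounded, and $g^\nu_1$ is uniformly bounded on compact sets avoiding $u^\infty$. Normalize $\omega_\nu$ to have norm one at a base point. A subsequence then converges to a generator $\omega_\infty$ of the limiting bundle $F_1$. Since the limit is irreducible, $\omega_\infty$ and its first $N-1$ derivatives form a frame on some disc. The coefficients of $\mathcal L_\nu$ converge on this disc. Hence the pairs $(u^\nu,\mathcal L_\nu)$ converge in the algebraic variety of normalized Fuchsian operators with the given exponents.

Near the limit, the pairs whose monodromy has the given character form an analytic set $\mathcal Z$. It suffices to prove that $u$ is constant along every holomorphic arc in $\mathcal Z$, since then $u^\nu=u^\infty$ for large $\nu$.

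*(2) The deformation operator.* Take such an arc, and denote differentiation along it by a dot. As the monodromy is irreducible, there is a fundamental system of solutions which is holomorphic in the parameter and has constant monodromy. There is thus a unique operator
$$D=\sum_{j=0}^{N-1}b_j(t)\,\partial_t^j,$$
with single-valued holomorphic coefficients on $C$, such that $\dot\phi=D\phi$ for each member $\phi$ of the fundamental system.

By Lemma 5.2, the point at infinity is non-resonant. The fundamental matrix with respect to $z\partial_z$ therefore has the form $\Psi=P(z)z^{A_0}K$. Here $P$ is holomorphic and invertible, $A_0$ is constant along the arc, and $K$ is independent of $z$. The eigenvalues of $A_0$ differ by less than one, so $\dot\Psi\Psi^{-1}=o(|z|^{-1})$. Being single-valued, this matrix is holomorphic at $z=0$. It follows that $b_j=O(|t|^j)$ at infinity.

*(3) The behaviour at the critical values.* Put $z=t-u_i$. The operator $D_i=D+\dot u_i\partial_t$ computes the derivative along the arc at fixed $z$. By Lemma 5.2, and since $T_i$ is semisimple, there are $N-1$ holomorphic solutions whose Wronskian is a unit, and one solution $\phi_\beta=z^\beta\cdot(\text{unit})$. The operator $D_i$ sends the holomorphic solutions to holomorphic functions, and $D_i\phi_\beta=O(|z|^\beta)$.

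Let $\mathcal M$ be the monic operator of order $N-1$ annihilating the holomorphic solutions. Its coefficients are holomorphic at $z=0$. Write $D_i=b_{N-1}\mathcal M+D'$, where $D'$ has order at most $N-2$. Applying this to the holomorphic solutions shows that $D'$ has holomorphic coefficients. Since $\beta\notin\mathbb Z$, the function $\mathcal M\phi_\beta$ has exact order $\beta-N+1$, whereas $D'\phi_\beta$ has order at least $\beta-N+2$. Thus $b_{N-1}$ is holomorphic and vanishes at $u_i$.

Consequently, each $b_j$ is a polynomial of degree at most $j$. The polynomial $b_{N-1}$ has $N$ zeros, so it is zero. Suppose that $D$ has order $j\ge2$. The coefficient of $z^{\beta-j}$ in $D_i\phi_\beta$ is a non-zero multiple of $b_j(u_i)$, and it must vanish. So $b_j$ has $N$ zeros, which is a contradiction. Hence $D=b_1\partial_t+b_0$.

The coefficient of $z^{\beta-1}$ now gives $\dot u_i=-b_1(u_i)$. The polynomial $b_1$ has degree at most one, and it vanishes at $u_1=0$ and $u_2=1$. Therefore $\dot u_i=0$ for all $i$. ∎

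**Corollary 5.3.** *The LG models with $N\ge3$ vacua whose monodromy at infinity is a single Jordan block give finitely many Gauss–Manin systems, up to affine transformations of $\mathbb C$.*

*Proof.* Such a model is irreducible, since otherwise $S^{-1}S^T$ would be a direct sum. By Theorem 2.2(1), it has $\hat c=N-1$. By Theorem 5.1, there are finitely many configurations. For each of them, fix a distinguished system of paths. By (V1) and (2.1), there are finitely many possibilities for $S$. The Gauss–Manin system has regular singularities, so it is determined by the local system of thimbles. This local system is determined by $S$ and the parity of $\dim U$. ∎

## 6 Small central charge

In this section, we treat the range $\hat c\le2$, where clusters of critical values do occur. We follow Faltings [6].

**Theorem 6.1.** *For each $N$, the irreducible LG models with $N$ vacua and $\hat c\le2$ have finitely many Stokes classes.*

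*Proof.* We may assume that $N\ge2$. Let $\mathbb W$ be the integral variation in Theorem 2.2(4), and let $m\le N$ be its rank. Since every $\alpha_i$ is at most $1$, a Tate twist of $\mathbb W$ is the variation of an abelian scheme $\mathcal A\to C$. The monodromy acts trivially on $\ker(S-S^T)$, so (2.1) gives
$$\operatorname{tr}(\gamma_i\gamma_j\mid\mathbb W)=m-s_{ij}^2.\tag{6.1}$$

By Zarhin's trick [19], the abelian scheme $(\mathcal A\times\mathcal A^\vee)^4$, of relative dimension $g=4m$, is principally polarized. It acquires a level $3$ structure on a Galois cover $C'\to C$ of degree $d\le|\mathrm{Sp}_{2g}(\mathbb Z/3)|$. The classifying map $C'\to\mathcal A_{g,3}$ extends to a map from the completion of $C'$ to the Satake compactification. By Arakelov's inequality [3, 6], the degree of this map with respect to the ample Hodge line bundle is at most $\frac g2\,d(N-1)$.

Consider the triples consisting of a configuration $u$, such a cover $C'\to C$ and such a map. By the existence of Hurwitz schemes and Hom schemes, they are parametrized by finitely many connected algebraic varieties $Z$. Over each $Z$, the covers $C'\to C$ form a topologically locally trivial family, and the pull-back of the standard local system on $\mathcal A_{g,3}$ is a local system on the total space of the curves $C'$.

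Fix a point of each $Z$ and a distinguished system of paths at that point. Transport it to the other points along paths in $Z$. The conjugacy classes of the monodromy along the lifts of $(\gamma_i\gamma_j)^d$ are unchanged by this transport. Hence every model has a distinguished system for which the eigenvalues of all the $\gamma_i\gamma_j$ on $\mathbb W$ lie in a fixed finite set. By (6.1), the $s_{ij}$ are bounded. ∎

**Corollary 6.2.** *The irreducible LG models with at most four vacua have finitely many Stokes classes.*

*Proof.* If $N\le3$, then $\hat c\le2$ by Lemma 2.3. If $N=4$, then either $\hat c\le2$ or $\hat c>N-2$. The conclusion follows from Theorem 6.1 and Corollary 4.3. ∎

## 7 Conjecture and discussion

Corollary 4.3 and Theorem 6.1 support the following statement.

**Conjecture 7.1.** *For every $N$, the irreducible LG models with $N$ vacua have finitely many Stokes classes.*

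The first case not covered by this paper is $N=5$ with $2<\hat c\le3$. The proof of Corollary 4.3 applies to any family of irreducible models on which $\Lambda(u)$ is bounded. So a counterexample must have critical values forming clusters, and the Stokes submatrix of an innermost cluster is bounded as in Section 4.2. What remains is to bound, up to braids, the entries of $S$ joining a cluster to the other critical values. When the monodromy around the cluster has non-trivial Jordan blocks, the Hodge metric is distorted by a power of the modulus of the surrounding annulus, and the Schwarz lemma alone gives no uniform bound.

## References

[1] Cecotti S., Vafa C., On classification of $N=2$ supersymmetric theories, *Comm. Math. Phys.* **158** (1993), 569–644.

[2] de Thanhoffer de Völcsey L., Van den Bergh M., On an analogue of the Markov equation for exceptional collections of length 4, arXiv:1607.04246.

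[3] Deligne P., Un théorème de finitude pour la monodromie, in Discrete Groups in Geometry and Analysis, *Progr. Math.*, Vol. 67, Birkhäuser, Boston, 1987, 1–19.

[4] Dettweiler M., Sabbah C., Hodge theory of the middle convolution, *Publ. Res. Inst. Math. Sci.* **49** (2013), 761–800.

[5] Engel P., Tayou S., On the non-abelian Hodge locus I, arXiv:2305.00943.

[6] Faltings G., Arakelov's theorem for abelian varieties, *Invent. Math.* **73** (1983), 337–347.

[7] Fan Y.-W., Whang J.P., Stokes matrices and exceptional isomorphisms, *Math. Ann.* **390** (2024).

[8] Filip S., Uniformization of some weight 3 variations of Hodge structure, the Anosov property, and Lyapunov exponents, arXiv:2110.07533.

[9] Golyshev V., Classification problems and mirror duality, in Surveys in Geometry and Number Theory, *London Math. Soc. Lecture Note Ser.*, Vol. 338, Cambridge University Press, 2007, 88–121.

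[10] Givental A.B., Twisted Picard–Lefschetz formulas, *Funct. Anal. Appl.* **22** (1988), 10–18.

[11] Green M., Griffiths P., Kerr M., Some enumerative global properties of variations of Hodge structures, *Mosc. Math. J.* **9** (2009), 469–530.

[12] Heins M., On a class of conformal metrics, *Nagoya Math. J.* **21** (1962), 1–60.

[13] Kronheimer P.B., Instantons and the geometry of the nilpotent variety, *J. Differential Geom.* **32** (1990), 473–490.

[14] Némethi A., Sabbah C., Semicontinuity of the spectrum at infinity, *Abh. Math. Sem. Univ. Hamburg* **69** (1999), 25–35.

[15] Sabbah C., Monodromy at infinity and Fourier transform, *Publ. Res. Inst. Math. Sci.* **33** (1997), 643–685.

[16] Sabbah C., Hypergeometric periods for a tame polynomial, *Port. Math. (N.S.)* **63** (2006), 173–226.

[17] Schmid W., Variation of Hodge structure: the singularities of the period mapping, *Invent. Math.* **22** (1973), 211–319.

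[18] Steenbrink J.H.M., Mixed Hodge structure on the vanishing cohomology, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525–563.

[19] Zarhin Yu.G., A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction, *Invent. Math.* **79** (1985), 309–321.
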